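\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\HFL}{HFL}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\FDTC}{FDTC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{Boundary twisting and link Floer homology via the universal cover of the page}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binns and Hubbard bounded the rank of the link Floer homology of a fibered link, in the Alexander grading next to an extremal one, in terms of the fractional Dehn twist coefficients of its monodromy. We give a short proof of a stronger bound, using a single Heegaard diagram for all boundary components at once. The chain complex splits over the lifts of the monodromy to the universal cover of the page, and twisting at the boundary supplies lifts whose summands have rank at least two.
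\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A recurring aim in Heegaard Floer theory is to read the topology of a link off its Floer homology. For a fibered link, the extremal Alexander gradings of \emph{link Floer homology}~\cite{OSlink} have rank one whatever the monodromy is. The adjacent gradings are therefore the first place to look for information about the monodromy, and this paper concerns what they record about twisting near the binding. All coefficients are in $\F=\Z/2\Z$.

Let $\Sigma$ be a compact, connected, oriented surface of genus $g$ with boundary components $\partial_1\Sigma,\dots,\partial_m\Sigma$, where $m\geq1$. A diffeomorphism $\phi$ of $\Sigma$ that is the identity on the boundary determines an open book on a $3$-manifold $Y_\phi$, with binding $\partial\Sigma$. The \emph{fractional Dehn twist coefficient} $\FDTC(\phi,\partial_i\Sigma)$ measures the twisting of $\phi$ about $\partial_i\Sigma$; see Section~\ref{sec:FDTC}. Put $G=g+m-1$, the top Alexander grading of the binding.

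\begin{restatable}{theorem}{mainthm}\label{thm:main}
If $\Sigma$ is neither a disk nor an annulus, then
\[
\rank\widehat{\HFL}(Y_\phi,\partial\Sigma,[\Sigma],1-G)\ \geq\ m+\sum_{i=1}^m 2\max\Big\{\big\lceil|\FDTC(\phi,\partial_i\Sigma)|\big\rceil-1,\,0\Big\}.
\]
\end{restatable}

This contains the main theorem of Binns and Hubbard~\cite[Theorem 1.1]{BH}, which is the same inequality with $\lceil m/2\rceil$ in place of the first term and floors in place of the ceilings. Section~\ref{sec:examples} gives examples with arbitrarily large twisting for which Theorem~\ref{thm:main} is an equality.

The proof in~\cite{BH} adds one boundary twist at a time. For knots it uses immersed curves~\cite{HRW} and the detection of right-veering monodromy by Baldwin, Ni and Sivek~\cite{BNS}. For links it uses a surgery exact triangle, the BRAID invariant, and a case analysis of holomorphic triangles and annuli. We use none of these. An application of the maximum principle splits the chain complex into summands indexed by lifts of $\phi$ to the universal cover of $\Sigma$. Lifts that fix a boundary line account for the term $m$, by an Euler characteristic count in a tree. Lifts that rotate the boundary of the universal cover account for the sum. The only holomorphic curves we count are embedded polygons.

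Several of the ideas come from earlier work. Our diagram is that of Honda, Kazez and Mati\'c~\cite{HKM}, with the finger moves used by Baldwin and Vela-Vick~\cite{BV} to show that the next-to-top group of a fibered knot is nonzero. Near the binding it is the Auroux--Zarev piece~\cite{Auroux}. The resulting complex is modeled on the Hochschild complex of the bimodules of Lipshitz, Ozsv\'ath and Thurston~\cite{LOTfaithful,LOTbimodules}, and Lemma~\ref{lem:straight} is the usual passage from a bar complex to a Koszul complex. The splitting is the one by Nielsen classes. It is predicted by the theorems of Ghiggini and Spano~\cite{GS} and Ni~\cite{Ni}, which relate this grading of knot Floer homology to fixed point Floer homology, where each circle of fixed points in a twist region contributes two generators~\cite{Gautschi,CottonClay}. Our count in a tree is an instance of the index bounds of Nielsen theory~\cite{JWZ}. These results guided the argument, but it does not depend on them. The first bound on twist coefficients by a Floer-theoretic rank is due to Hedden and Mark~\cite{HM}.

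\subsection*{Outline} Section~\ref{sec:top} describes the lifts of $\phi$ that we need and fixes a system of arcs. Section~\ref{sec:HF} sets up the Heegaard diagram and lists its generators. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:examples} contains examples and a question.

\section{Topological Background}\label{sec:top}

\subsection{Lifts of the Monodromy}

Give $\Sigma$ a hyperbolic metric with geodesic boundary. Its universal cover $\wt\Sigma$ compactifies to a closed disk. The boundary circle $S_\infty$ of this disk consists of the boundary lines of $\wt\Sigma$ together with the limit set, and we give it the boundary orientation. Distinct boundary lines have distinct endpoints.

Every lift $f$ of $\phi$ extends to a homeomorphism of the closed disk. Two lifts are \emph{conjugate} if they are conjugate by a deck transformation, and $Z_f$ denotes the group of deck transformations commuting with $f$. A \emph{boundary lift} is a lift that fixes some boundary line pointwise.

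\subsection{Fractional Dehn Twist Coefficients}\label{sec:FDTC}

Choose a boundary line $\ell$ over $\partial_i\Sigma$. Let $T$ be the generator of its stabilizer that translates $\ell$ in the positive direction, and let $f_0$ be the lift of $\phi$ fixing $\ell$ pointwise. Then $f_0$ commutes with $T$. On the open interval $J=S_\infty\setminus\overline\ell$, the map $T$ moves every point in the negative direction of $S_\infty$. Identify $J$ with $\R$ so that $T(x)=x+1$, and let
\[
\tau_i=\lim_{n\to\infty}f_0^n(x)/n
\]
be the translation number of $f_0$. Up to a sign convention, $\tau_i$ is $\FDTC(\phi,\partial_i\Sigma)$; see~\cite{Malyutin} and~\cite[Section 4]{IK}. Replacing $\phi$ by $\phi^{-1}$ negates $\tau_i$.

For each integer $n$ strictly between $0$ and $\tau_i$, we call $T^{-n}f_0$ a \emph{twisting lift}. There are $\max\{\lceil|\tau_i|\rceil-1,0\}$ of these for $\partial_i\Sigma$.

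\begin{lemma}\label{lem:twisting}
A twisting lift $f=T^{-n}f_0$ fixes exactly two points of $S_\infty$, the ends of $\ell$. It moves all other points in the negative direction if $\tau_i>0$, and in the positive direction if $\tau_i<0$. Moreover, $Z_f=\langle T\rangle$, and twisting lifts belonging to different pairs $(i,n)$ are not conjugate.
\end{lemma}

\begin{proof}
Suppose $0<n<\tau_i$; the other case is symmetric. On $\ell$ we have $f=T^{-n}$. On $J$ the translation number of $f$ is $\tau_i-n>0$, so $f$ moves every point of $J$ the same way as $T$ does. This proves the first two claims. They show that $f$ determines $\ell$. Hence a deck transformation conjugating one twisting lift to another carries the line of the first to the line of the second. The two lifts then belong to the same $i$, and the deck transformation is a power of $T$, which commutes with $f$.
\end{proof}

In particular, no twisting lift is a boundary lift.

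\subsection{A System of Arcs}\label{sec:arcs}

Consider the branched cover of the disk with $2m$ sheets, named $0,1,\dots,m$ and $2',\dots,m'$, whose branch points lie in a horizontal row and have the following monodromies. From the left, take the transposition $(0,1)$ repeated $2g+1$ times, followed for each $i=2,\dots,m$ by the triple
\[
(i',i),\quad (i,i-1),\quad (i',i-1).
\]
This triple has product $(i,i-1)$, so the total monodromy permutes $0,\dots,m$ cyclically and fixes each $i'$. The cover is therefore connected with $m$ boundary components, and its Euler characteristic is $2m-(2g+1)-3(m-1)=2-2g-m$. We identify it with $\Sigma$ so that $i'$ corresponds to $\partial_i\Sigma$ for $i\geq2$.

Let $\partial_+$ and $\partial_-$ be the preimages of the lower and upper half circles. Each consists of $2m$ intervals, and we label those of $\partial_+$ by the sheets. Join each branch point to the lower half circle by a vertical segment. The preimage of this segment contains an arc joining the two intervals of $\partial_+$ named by the transposition. From now on, an \emph{arc} is one of these, or a lift of one to $\wt\Sigma$. We order the arcs of $\Sigma$ from left to right.

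A \emph{chord} is a positively oriented segment of $\partial_+$ from an endpoint of one arc to an endpoint of another. It is \emph{short} if there is no endpoint in its interior. The construction has the following properties.
\begin{enumerate}
\item[(P1)] The arcs cut $\Sigma$ into $2m$ disks, called \emph{polygons}. Each contains exactly one interval of $\partial_-$, called its \emph{stop}.
\item[(P2)] Every chord runs from an earlier arc to a later one.
\end{enumerate}
Going positively around a polygon from its stop, we meet a sequence of arcs joined by short chords. These arcs are its \emph{sides}. They are distinct by (P2), so each polygon is embedded in $\Sigma$.
\begin{enumerate}
\item[(P3)] For $i\geq2$, a side of a polygon that has an endpoint on $\partial_i\Sigma$ is the first or the last side.
\end{enumerate}
Indeed, only the first and third arcs of the triple for $i$ meet $\partial_i\Sigma$. One polygon adjacent to them has just these two sides, and the other has the three arcs of the triple as its sides.

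Let $Q$ be the directed graph with a vertex for each arc and an arrow for each short chord. By (P2), directed paths in $Q$ are embedded. A \emph{chain} is a sequence of arcs $(a_0,\dots,a_k)$, with $k\geq0$, together with a chord from each arc to the next. Its \emph{track} is the directed path in $Q$ obtained by dividing these chords into short ones. An interior vertex of a directed path is a \emph{fold} if the path arrives at and leaves from the same endpoint of that arc. The chains with a given track are obtained from its sequence of vertices by deleting any set of folds. A chain is \emph{straight} if its track has no folds, that is, if it is a run of consecutive sides of one polygon. We use the same terms in $\wt\Sigma$.

\section{Heegaard Floer Preliminaries}\label{sec:HF}

\subsection{Link Floer Homology}

We use multi-pointed Heegaard diagrams $(S,\boldsymbol\alpha,\boldsymbol\beta,\mathbf z,\mathbf w)$ with $N$ curves of each kind. The differential counts index one holomorphic strips in $\Sym^N(S)$ that miss all the basepoints. Accordingly, \emph{every domain below has multiplicity zero at the basepoints}. Only nonnegative domains can be counted. We need three standard facts.

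\begin{enumerate}
\item[(F1)] An admissible diagram with $n$ pairs of basepoints on an $m$-component link computes $\widehat{\HFL}\otimes W^{\otimes(n-m)}$, where $W$ has rank one in each of two adjacent Alexander gradings~\cite[Section 2]{MOS},~\cite[Section 2]{BVV}. The ranks of $\widehat{\HFL}$ are unchanged by negating the Alexander grading or reversing the orientation of the $3$-manifold~\cite[Section 8]{OSlink}. For the binding of $Y_\phi$, the extremal nonzero gradings are $\pm G$~\cite{Juhasz}.
\item[(F2)] Orient the curves. The \emph{sign} of a generator is the sign of its permutation times the product of the local intersection signs of its coordinates. The differential reverses this sign~\cite{OS}.
\item[(F3)] Suppose that a domain from $\x$ to $\y$ is an embedded disk with convex corners, lying alternately in $\x$ and $\y$, and contains no other coordinate of $\x$ or $\y$. Then it has index one and contributes $1$ to the differential. This follows from the Riemann mapping theorem; see~\cite[Section 3]{SW} and~\cite[Section 2]{Hanselman}.
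\end{enumerate}

\subsection{A Heegaard Diagram for the Binding}

Let $\sigma$ be a diffeomorphism of $\Sigma$, isotopic to the identity, that slides each interval of $\partial_\pm$ forward onto the next interval. We choose it as in Figure~\ref{fig:collar}. Each arc $a$ then crosses $\sigma a$ at one point $c_a$. For each chord $\rho$ from $a$ to $a'$ there is one point $[\rho]\in\sigma a\cap a'$, and there are no other crossings. Isotope $\phi$ rel boundary so that the arcs meet their images under $\phi\sigma$ minimally.

Let $S=\Sigma_0\cup_\partial\Sigma_1$ be the double of $\Sigma$. For each arc $a$, set
\[
\alpha_a=a\cup a,\qquad \beta_a=\sigma a\cup\phi\sigma a,
\]
where the first piece lies in $\Sigma_0$ and the second in $\Sigma_1$. Place basepoints at the $4m$ points where $\partial_+$ meets $\partial_-$, alternately of type $z$ and $w$. The $\alpha$-curves miss $\partial_-$ and the $\beta$-curves miss $\partial_+$. By (P1), this is a diagram with $2m$ pairs of basepoints for the binding of $Y_\phi$, up to orientation. By (F1), we may orient $S$ as we please.

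\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[orange!35] (2,0)--(3,0)--(3,2.4)--(2.25,2.85)--(2,3.75)--cycle;
\fill[green!20] (7,0)--(8,0)--(3.25,2.85)--(3,3.75)--(3,2.4)--cycle;
\draw (-0.3,0)--(10.3,0);
\foreach \p in {1,2,3,4}{
  \draw[red,thick] (\p,0)--(\p,4.2);
  \node[red,above] at (\p,4.2) {$\alpha_{\p}$};
  \draw[blue,thick] (\p+5,0)--(\p+0.25,2.85)--(\p-0.125,4.2);
  \node[blue,below] at (\p+5,0) {\small$\beta_{\p}$};
  \fill (\p,3.75) circle (1.6pt);}
\foreach \q in {(3,1.8),(4,1.2),(3,2.4),(4,1.8)}{\filldraw[fill=white] \q circle (2pt);}
\fill (0,0) circle (2pt) node[below]{$z$};
\fill (5,0) circle (2pt) node[below]{$w$};
\fill (10,0) circle (2pt) node[below]{$z$};
\node[below] at (2.5,0) {\small$\rho$};
\node[below] at (7.5,-0.05) {\small$\sigma\rho$};
\node at (2.5,0.9) {$R_\rho$};
\node at (5.7,1.08) {\small$R'_\rho$};
\node at (2.6,3.4) {$0$};
\node at (2.5,-0.85) {$\partial_+$};
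\node at (7.5,-0.85) {$\partial_-$};
\end{tikzpicture}
\caption{The half $\Sigma_0$ near an interval of $\partial_+$ and the next interval of $\partial_-$. Strands are numbered by their endpoints. The black dots at the top are points $c_a$. The white dots correspond to the chords containing the short chord $\rho$. The region marked $0$ is central.}\label{fig:collar}
\end{figure}

Inside a polygon $P\subset\Sigma_0$, the $\beta$-curves only cut off corners. What remains is a single \emph{central} region, which contains the basepoint at the end of the stop of $P$. Thus two opposite quadrants at each $c_a$ contain basepoints, and so does one quadrant at $[\rho]$ when $\rho$ is short.

\subsection{Generators and Domains}

Up to sign and an additive constant, the Alexander grading of a generator is the number of its coordinates in $\Sigma_1$. Indeed, the difference between the gradings of two generators is the intersection number of the page $\Sigma_1$ with the difference of their gradient trajectories; compare~\cite[Section 2]{BV}.

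By (P2), the only generator with no coordinate in $\Sigma_1$ is $\{c_a\}$, so it spans an extremal grading. Let $C$ be the summand spanned by the generators with exactly one coordinate in $\Sigma_1$. We check admissibility in Lemma~\ref{lem:flow}. Then (F1) gives
\begin{equation}\label{eq:rank}
\rank H_*(C)=\rank\widehat{\HFL}(Y_\phi,\partial\Sigma,[\Sigma],1-G)+m.
\end{equation}

By (P2) again, the permutation of a generator $\x$ of $C$ fixes every arc outside the cycle through its coordinate in $\Sigma_1$. So $\x$ amounts to a chain $(a_0,\dots,a_k)$ together with a point $x\in a_0\cap\phi\sigma a_k$ in $\Sigma_1$. Its other coordinates are the points $[\rho]$ for the chords of the chain, and the points $c_a$ for the arcs not in the chain.

For a generator $\x$ and a short chord $\rho$, let $\x(\rho)$ be the number of coordinates $[\rho']$ of $\x$ with $\rho'\supseteq\rho$. For a domain $D$, let $D(\rho)$ and $D(\sigma\rho)$ be its multiplicities along $\rho$ and $\sigma\rho$.

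\begin{lemma}\label{lem:flow}
For one of the orientations of $S$, which we now fix, every domain $D$ from $\x$ to $\y$ satisfies
\begin{equation}\label{eq:flow}
D(\rho)+D(\sigma\rho)=\x(\rho)-\y(\rho)\qquad\text{for all short chords }\rho.
\end{equation}
The diagram is admissible. If $\x,\y\in C$ and $D\geq0$, then the track of $\x$ is the concatenation of the paths
\[
\textstyle\sum_\rho D(\rho)\rho,\qquad\text{the track of }\y,\qquad\sum_\rho D(\sigma\rho)\rho,
\]
in this order, and $D$ is the only nonnegative domain from $\x$ to $\y$.
\end{lemma}

\begin{proof}
At any crossing, the alternating sum of the four multiplicities of $D$ is $1$ if the crossing belongs only to $\x$, is $-1$ if it belongs only to $\y$, and is $0$ otherwise. The points $[\rho']$ with $\rho'\supseteq\rho$ form a rectangular block in Figure~\ref{fig:collar}. Summing over this block leaves only the regions at its four outer corners. Two opposite ones contain basepoints, and the other two contain $\rho$ and $\sigma\rho$. This gives~\eqref{eq:flow}, up to a global sign that depends on the orientation of $S$.

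Every curve crosses $\partial\Sigma$, so a periodic domain that vanishes along $\partial\Sigma$ is zero. By~\eqref{eq:flow}, a nonnegative periodic domain vanishes along $\partial\Sigma$. This proves admissibility.

Now let $\x,\y\in C$ and $D\geq0$. By~\eqref{eq:flow}, the three $1$-chains in the statement add up to the track of $\x$, which is an embedded path. The part of $\partial(D\cap\Sigma_1)$ lying on the arcs and $\partial_+$ joins the coordinates of $\x$ and $\y$ in $\Sigma_1$. Collapsing the arcs, we see that $\sum D(\rho)\rho$ joins the first arc of $\x$ to the first arc of $\y$, so it is an initial segment of the track. In the same way, $\sum D(\sigma\rho)\rho$ is the terminal segment starting at the last arc of $\y$. Thus $\x$ and $\y$ determine $D$ along $\partial\Sigma$, and hence everywhere.
\end{proof}

Let $\wt\sigma$ be the lift of $\sigma$ given by its isotopy to the identity. Whenever $f$ is a lift of $\phi$, we write
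\[
h=f\wt\sigma .
\]
An \emph{$f$-chain} is a chain $(A_0,\dots,A_k)$ in $\wt\Sigma$ such that $A_0$ crosses $hA_k$. By minimal position, an arc and the $h$-image of an arc cross at most once, and they do so exactly when their endpoints are linked in $S_\infty$.

Given a generator of $C$, lift its chain to $(A_0,\dots,A_k)$ and lift $x$ to $A_0$. There is exactly one $f$ for which $hA_k$ passes through this lift of $x$. So the generators of $C$ correspond to pairs consisting of a lift $f$ and an $f$-chain, modulo deck transformations. As a vector space,
\begin{equation}\label{eq:split}
C=\bigoplus_{[f]}C_f,
\end{equation}
where $[f]$ runs over the conjugacy classes of lifts and $C_f$ is spanned by the $f$-chains modulo $Z_f$.

\section{The Next-to-Extremal Grading}\label{sec:main}

Theorem~\ref{thm:main} follows from three propositions.

\begin{proposition}\label{prop:split}
For a suitable almost complex structure, the differential of an $f$-chain is a sum of $f$-chains whose tracks are subpaths of its track. In particular, \eqref{eq:split} is a splitting of chain complexes.
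\end{proposition}

\begin{proposition}\label{prop:boundary}
The sum of $\rank H_*(C_f)$ over the conjugacy classes of boundary lifts is at least $2m$.
\end{proposition}

\begin{proposition}\label{prop:twist}
If $\tau_1\geq0$, then $\rank H_*(C_f)\geq2$ for every twisting lift $f$.
\end{proposition}

\subsection{Splitting the Complex}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $D\geq0$ be a domain from $\x$ to $\y$, and let $x,y$ be their coordinates in $\Sigma_1$. Represent $\x$ by an $f$-chain $(A_0,\dots,A_k)$. By Lemma~\ref{lem:flow}, the boundary of $D\cap\Sigma_1$ consists of two paths from $x$ to $y$. The first, $\gamma_\alpha$, follows the arcs and chords of an initial segment of the track. The second, $\gamma_\beta$, follows backwards the $\phi\sigma$-image of a terminal segment. Lift both, starting from $A_0\cap hA_k$. If $\gamma_\alpha$ and $\gamma_\beta$ are homotopic rel endpoints, then the lifts end at the same point, and so $\y$ is represented by an $f$-chain on the remaining subpath.

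We will choose a complex structure $\mathfrak j$ on $S$ for which this homotopy exists whenever $D$ is the domain of a $\Sym^N(\mathfrak j)$-holomorphic strip. This suffices. We may compute the differential with a generic almost complex structure as close to $\Sym^N(\mathfrak j)$ as we like. There are finitely many nonnegative domains, and bubbles would cover a basepoint. So by Gromov compactness, every domain that is counted is a sum of domains of $\Sym^N(\mathfrak j)$-holomorphic strips, and the conclusion passes to such sums.

\smallskip\noindent\emph{The complex structure.}
Delete small disks about the basepoints. This leaves two pieces $\Sigma_0'\subset\Sigma_0$ and $\Sigma_1'\subset\Sigma_1$, glued along $4m$ intervals. Fix complex structures on the two pieces. Along each interval insert a flat rectangle $[0,1]\times[-L,L]$, across which the curves run straight, and regard $[0,1]\times\{0\}$ as the interval of $\partial_\pm$. Call the result $S'$, and fill the holes back in. This defines $\mathfrak j$, once we specify $L$ below.

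Let $U\colon[0,1]\times\R\to\Sym^N(S)$ be a holomorphic strip with domain $D$, with $U(0,s)\in\mathbb T_\alpha$ and $U(1,s)\in\mathbb T_\beta$. The $N$ points of $U(t,s)$ avoid every region where $D$ has multiplicity zero. Suppose that $\omega\colon S'\to[0,1]$ is continuous, vanishes on the $\alpha$-curves, and is harmonic where it is positive, except on a compact subset of the interior of the basepointed regions. Then
\begin{equation}\label{eq:max}
\omega(q)\leq t\qquad\text{for every point $q$ of $U(t,s)$.}
\end{equation}
Indeed, $\omega$ is subharmonic near all such points, so $\max_{q\in U(t,s)}\omega(q)$ is a bounded subharmonic function on the strip. It vanishes for $t=0$ and is at most $1$ for $t=1$, so the maximum principle gives~\eqref{eq:max}. The same holds with $\beta$ and $1-t$ in place of $\alpha$ and $t$. We apply this twice.

\smallskip\noindent\emph{One point stays in $\Sigma_1$.}
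Take $\omega(\theta,\eta)=\max\{0,\,1-(1-\theta^2+\eta^2)/L^2\}$ on the rectangles along $\partial_-$, and $\omega=0$ elsewhere. By~\eqref{eq:max}, $U(t,s)$ can meet $\partial_-$ only if $t\geq1-L^{-2}$. Symmetrically, it can meet $\partial_+$ only if $t\leq L^{-2}$. So for $L^{-2}<t<1-L^{-2}$, exactly one point $\gamma_t(s)$ of $U(t,s)$ lies in $\Sigma_1$, as is the case for $\x$. The paths $\gamma_t$ run from $x$ to $y$ and are homotopic to one another.

\smallskip\noindent\emph{The ends of the homotopy.}
In each polygon of $\Sigma_1'$, choose a small disk inside a basepointed region. Let $\omega$ be $1$ on these disks, $0$ on the boundaries of the polygons and outside $\Sigma_1'$, and harmonic in between. This function is positive in the interior of each polygon and does not depend on $L$.

Join each short chord $\rho$ to a basepoint of its polygon in $\Sigma_1$ by a segment $\kappa_\rho$, these segments having disjoint interiors. Cutting $\Sigma_1$ along all of them leaves one disk around each arc. Apart from an end in the region containing $\rho$ and an end in a basepointed region, $\kappa_\rho$ is a compact subset of the interior of a polygon of $\Sigma_1'$. On these compact sets $\omega\geq\delta$, for some $0<\delta<1/2$ independent of $L$. Shrink $\delta$ so that the same holds for the $\beta$-curves, and take $L^{-2}<\delta$.

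For $L^{-2}<t<\delta$, inequality~\eqref{eq:max} shows that $\gamma_t$ misses every $\kappa_\rho$ with $D(\rho)=0$. So does $\gamma_\alpha$. The complement of these segments in $\Sigma_1$ is homotopy equivalent to the subgraph of $Q$ consisting of all vertices and the arrows with $D(\rho)\neq0$. By Lemma~\ref{lem:flow}, this subgraph has no cycles. Hence $\gamma_t\simeq\gamma_\alpha$. Symmetrically, $\gamma_t\simeq\gamma_\beta$ for $1-\delta<t<1-L^{-2}$, and so $\gamma_\alpha\simeq\gamma_\beta$.
\end{proof}

\subsection{Straight Chains}

Let $K_f\subset C_f$ be the span of the straight $f$-chains. It is a subcomplex by Proposition~\ref{prop:split}.

\begin{lemma}\label{lem:straight}
The inclusion $K_f\subset C_f$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter $C_f/K_f$ by the length of the track. The associated graded complex is a sum over tracks having at least one fold. The generators of one summand correspond to the sets of folds that are retained in the chain.

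Let $a$ be a retained fold, with adjacent chords running through the endpoints $p<q<r$ of an interval of $\partial_+$. In Figure~\ref{fig:collar}, the strands $\alpha_q,\beta_p,\alpha_r,\beta_q$ bound an embedded rectangle with a corner at $c_a$. It contains no other coordinates, since the chords of a chain do not overlap. By~\eqref{eq:flow} and (F3), deleting $a$ is a term of the differential. No term can restore a deleted fold: two opposite quadrants at $c_a$ contain basepoints, so nonnegative domains have corners there of one kind only.

Now fix one fold, and filter further by the number of other folds that are retained. The remaining differential deletes the fixed fold and cancels all generators in pairs. So $C_f/K_f$ is acyclic.
\end{proof}

\begin{lemma}\label{lem:polygon}
The differential of a straight $f$-chain $(A_0,\dots,A_k)$ is a sum of proper subchains $(A_i,\dots,A_j)$ that are $f$-chains. Every such subchain with $i=0$ or $j=k$ occurs.
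\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{prop:split} and Lemma~\ref{lem:flow}. Let $P$ be the lifted polygon having the $A_s$ as sides, and suppose that $(A_i,\dots,A_k)$ is an $f$-chain with $i>0$. Then $hA_k$ passes through $P$ from $A_0$ to $A_i$. It cuts off a disk $R\subset P$ that contains the chords between $A_0$ and $A_i$, and $R$ embeds in $\Sigma_1$ because $P$ does.

Along each of these chords $\rho$, attach to $R$ the piece $R_\rho\subset\Sigma_0$ of Figure~\ref{fig:collar}. These pieces are disjoint corners of a polygon. The result is an embedded disk with $2i+2$ convex corners, which alternate between our two generators. It misses the basepoints. It also misses the other coordinates, since each of them lies on neither curve of any side and is adjacent to a central region. By Lemma~\ref{lem:flow}, it is the only nonnegative domain from $(A_0,\dots,A_k)$ to $(A_i,\dots,A_k)$, and by (F3) it contributes $1$.

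For $(A_0,\dots,A_j)$, use instead the disk that $A_0$ cuts off from $hP$, together with the pieces $R'_\rho$.
\end{proof}

\subsection{The Euler Characteristic}

Let $\mathcal T$ be the tree whose vertices are the polygons of $\wt\Sigma$ and whose edges are its arcs. Fix a lift $f$. We say that a polygon $P$ \emph{points along} a side $A$ if $A$ separates $P$ from the $f$-image of its stop. If $f$ preserves the stop of $P$, then it fixes that stop pointwise and $P$ points along no edge. Otherwise $P$ points along exactly one edge. Let $\nu(A)\in\{0,1,2\}$ be the number of polygons pointing along $A$. These notions descend to the graph $\mathcal T/Z_f$.

\begin{lemma}\label{lem:euler}
Let $\Gamma\subset\mathcal T/Z_f$ be a finite subgraph containing the first arc of every straight $f$-chain. Then $\nu=1$ on all edges outside $\Gamma$, and
\[
\pm\chi(K_f)=\#\{\text{edges of }\Gamma\}-\#\{\text{vertices of $\Gamma$ that point along an edge of }\Gamma\}.
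\]
\end{lemma}

\begin{proof}
Orient the arcs of a straight chain as the boundary of their polygon, and orient their images accordingly. In $\Sigma_0$, the image under $\sigma$ of a side $a$ enters the polygon at $c_a$ and leaves it at the point $[\rho]$ of the next chord. So all the $c_a$ have one intersection sign and these $[\rho]$ have the other. The $k$ chords of a chain thus cancel the sign of its $(k+1)$-cycle. Up to a global sign, the sign (F2) of a straight $f$-chain is therefore the intersection number $A_0\cdot hA_k$.

Let $A$ be an arc with adjacent polygons $P$ and $P'$, oriented as a side of $P$. Let $\lambda$ be the path that runs backwards through the sides of $P'$ that follow $A$, then along $A$, and then through the sides of $P$ that follow $A$, using the short chords between them. The straight $f$-chains starting at $A$ correspond to the crossings of $h\lambda$ with $A$, and the signs agree. The path $h\lambda$ runs from the $f$-image of the stop of $P'$ to the $f$-image of the stop of $P$. Hence $A\cdot h\lambda=1-\nu(A)$. This vanishes when no straight $f$-chain starts at $A$. Summing over the edges of $\Gamma$ gives the formula.
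\end{proof}

Since $K_f$ is finitely generated, such a subgraph $\Gamma$ exists, and we may enlarge it as we like.

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
Each of the $2m$ stops of $\Sigma$ determines a conjugacy class of boundary lifts, namely those that fix a lift of that stop. Suppose that $d$ of the stops determine $[f]$. They give $d$ distinct vertices of $\mathcal T/Z_f$ that point along no edge. Since $Z_f$ contains a boundary translation, $\mathcal T/Z_f$ contains a cycle. Take $\Gamma$ to be connected and to contain a cycle and these $d$ vertices. Then $\Gamma$ has at least as many edges as vertices, so Lemmas~\ref{lem:straight} and~\ref{lem:euler} give $\rank H_*(C_f)\geq|\chi(K_f)|\geq d$.
\end{proof}

\subsection{Twisting Lifts}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
Let $f$ be a twisting lift, with line $\ell$, translation number $\tau$ and fixed points $\xi_\pm\in S_\infty$. By Lemma~\ref{lem:straight}, it suffices to show that $\chi(K_f)=0$ and $H_*(K_f)\neq0$.

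\smallskip\noindent\emph{The Euler characteristic vanishes.}
Since $Z_f=\langle T\rangle$, the graph $\mathcal T/Z_f$ has exactly one cycle. Take $\Gamma$ to be connected and to contain it, so that $\Gamma$ has equally many edges and vertices. Every vertex points along some edge, because $f$ is not a boundary lift. By Lemma~\ref{lem:euler}, we need only show that no vertex of $\Gamma$ points along an edge outside $\Gamma$.

Suppose that one does. That edge has $\nu=1$, so its other end points further away from $\Gamma$, and so on. This gives an infinite ray leaving $\Gamma$, which we lift to $\mathcal T$. Its edges cut off nested half-disks of $\wt\Sigma$ that shrink to a point $\xi\in S_\infty$, and $\xi\neq\xi_\pm$ because the ray leaves the axis of $T$. Each half-disk contains a stop together with its $f$-image. So $f(\xi)=\xi$, contradicting Lemma~\ref{lem:twisting}.

\smallskip\noindent\emph{Notation for the nonvanishing.}
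The map $\wt\sigma$ preserves every boundary line, fixes the limit set, and moves the points of $\ell$ by less than one period. The map $f$ translates $\ell$ by at least one period and moves every other boundary line off itself. So $h$ also fixes only $\xi_\pm$, and it moves all other points of $S_\infty$ in the same direction as $f$. Write $S_\infty=\R/\Z$, and lift $h$ to a map of $\R$ that has fixed points. Then $|h(x)-x|<1$ for all $x$.

For a straight chain $(A_0,\dots,A_k)$, let $I_s=[u_s,v_s]$ be the interval that $A_s$ cuts off on the side away from the polygon, with
\[
u_0<v_0<u_1<\dots<v_k<u_0+1 .
\]
Then $A_i$ crosses $hA_j$ if and only if exactly one endpoint of $hI_j$ lies in $I_i+\Z$. The gaps $[v_s,u_{s+1}]$ are chords, so they contain neither $\xi_\pm$ nor an endpoint of any $hI_j$. Likewise, their $h$-images contain no endpoint of any $I_i$.

Call an arc \emph{axial} if it separates $\xi_+$ from $\xi_-$, that is, if exactly one of its endpoints lies on $\ell$. Axial arcs exist, as the edges of the axis of $T$ in $\mathcal T$. An axial arc $A$ crosses $hA$, since its endpoints lie in different components of $S_\infty\setminus\{\xi_\pm\}$ and move in the same direction. So $(A)$ is an $f$-chain, and it is a cycle by Lemma~\ref{lem:polygon}.

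\smallskip\noindent\emph{The case $\tau<0$.}
Here $h(x)\geq x$. Since $\tau_1\geq0$, the line $\ell$ does not lie over $\partial_1\Sigma$, so (P3) applies. Let $(A_0,\dots,A_k)$ be a straight $f$-chain with $k\geq1$. The interval $hI_k$ lies to the right of $I_0$ and meets $I_0+\Z$, so $h(v_k)>u_0+1$. Hence $[v_k,u_0+1]$ contains no fixed point, and both $\xi_\pm$ lie in the intervals $I_s$.

If they lie in the same interval, then no $A_s$ is axial. Otherwise exactly two are, and by (P3) these are $A_0$ and $A_k$. In that case both $(A_0)$ and $(A_k)$ occur in the differential, by Lemma~\ref{lem:polygon}. Thus every boundary contains an even number of terms $(A)$ with $A$ axial. A single such term is therefore a nonzero homology class.

\smallskip\noindent\emph{The case $\tau>0$.}
Here $h(x)\leq x$. We show that $K_f$ is the cellular chain complex of a graph. Let $(A_0,\dots,A_k)$ be a straight $f$-chain. If $k\geq1$, then $hI_k\subset(v_0-1,u_0+1)$, so exactly one endpoint of $hI_k$ lies in $I_0$. Call the chain an \emph{edge} if this endpoint is $h(u_k)$, and a \emph{vertex} if it is $h(v_k)$. Call every $f$-chain with $k=0$ a vertex as well. In all cases
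\begin{equation}\label{eq:overlap}
u_0<h(v_k).
\end{equation}
This is clear for $k\geq1$. If it failed for $k=0$, then $I_0$ would contain no fixed point. The interval $(v_0-1,u_0)$ would then contain one, and hence would contain $hI_0$, so there would be no crossing.

Now let $k\geq1$, and suppose that a proper subchain $(A_i,\dots,A_j)$ is an $f$-chain. By~\eqref{eq:overlap}, $u_i<h(v_j)$. We cannot have both $i>0$ and $j<k$, for then $h(v_j)<h(u_k)<v_0<u_i$.

If our chain is a vertex, then $h(u_k)<u_0<h(v_k)<v_0$. This rules out $j<k$ and $i>0$ separately, so the chain is a cycle.

If our chain is an edge, then $u_0<h(u_k)<v_0<h(v_k)$. Since $v_0<h(v_k)<v_k$, the point $h(v_k)$ lies in $I_i$ for exactly one $i>0$, and $A_i$ is the only side other than $A_0$ that $hA_k$ crosses. Since $h(u_0)<u_0<h(u_k)$, the point $u_0$ lies in $hI_j$ for exactly one $j<k$, and $hA_j$ is the only side of the image polygon other than $hA_k$ that $A_0$ crosses. By Lemma~\ref{lem:polygon}, the differential of the edge is
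\[
(A_i,\dots,A_k)+(A_0,\dots,A_j).
\]
Both terms are vertices, because $h(v_k)\in I_i$ and $h(v_j)\in I_0$. So $K_f$ is the chain complex of a graph. The axial arcs show that this graph is nonempty, so its homology is nonzero.
\end{proof}

\subsection{The Rank Bound}

We can now assemble the proof of the main theorem.

\mainthm*

\begin{proof}
Replacing $\phi$ by $\phi^{-1}$ reverses the orientation of $Y_\phi$ and changes neither side of the inequality, so we may assume that $\tau_1\geq0$. By Lemma~\ref{lem:twisting}, the twisting lifts lie in distinct conjugacy classes, none of which contains a boundary lift. Propositions~\ref{prop:split}, \ref{prop:boundary} and~\ref{prop:twist} therefore give
\[
\rank H_*(C)\geq2m+\sum_{i=1}^m2\max\{\lceil|\tau_i|\rceil-1,0\}.
\]
The theorem follows from~\eqref{eq:rank}.
\end{proof}

\section{Examples and Questions}\label{sec:examples}

\subsection{Equality}

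Let $\phi$ be the monodromy of the right-handed trefoil composed with $k\geq0$ positive boundary twists, and let $r$ be the rank in Theorem~\ref{thm:main}. The twist coefficient is $k+\frac16$, so the theorem gives $r\geq2k+1$.

On the other hand, $Y_\phi$ is $-1/k$ surgery on the trefoil, and $\widehat{\HF}(Y_\phi)$ has rank $2k+1$. Since $\phi$ is a product of positive Dehn twists, its contact invariant is nonzero~\cite{OScontact}. So one extremal generator of the knot Floer homology survives in the spectral sequence to $\widehat{\HF}$. There are only three Alexander gradings, so every differential involves the other extremal generator, and at most one pair among the $r+2$ generators cancels. Hence $r\leq2k+1$, and the bound is attained.

\subsection{The Annulus}

The two boundary lines in the universal cover of an annulus have the same ends, and the twisting lifts of the two boundary components coincide. Lemma~\ref{lem:twisting} fails, and so does the inequality; see~\cite{BH} for the ranks in this case.

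\subsection{A Question}

We have examined the summands $C_f$ only for boundary lifts and twisting lifts.

\begin{question}
Can the complexes $K_f$ be computed for all lifts $f$, so as to give an elementary proof of the isomorphism of Ghiggini and Spano~\cite{GS} and of its analogue for links?
\end{question}

\end{document}
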